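\documentclass[a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\SI}{\mathbb{S}^1}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cSO}{\mathcal{S}(\Omega)}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Analytic skew-products without fixed-curves]{Analytic quasiperiodically
forced diffeomorphisms of the cylinder without fixed-curves}
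\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37C55, 37C70}
\keywords{Quasiperiodic forcing, invariant curves, sets of periods, multiscale analysis}

\begin{document}
\begin{abstract}
Alsed\`a, Ma\~nosas and Morales constructed a continuous quasiperiodic skew
product with non-increasing fibre maps which exchanges the boundary circles of
the cylinder and has no invariant curve. We prove that, for every irrational
frequency, there is a real-analytic diffeomorphism with these properties.

We also show that there is no forcing at all among the periods of curves: every
subset of $\N$ is the set of periods of the curves of a $C^\infty$ skew product.
Every finite set is realized by a $C^1$-open set of maps, hence by polynomial
ones.
\end{abstract}
\maketitle

\section{Introduction}

Let $\SI=\R/\Z$, let $\I$ be a non-degenerate interval, compact unless otherwise
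stated, and let $\Omega=\SI\times\I$. Following \cite{AMM}, $\cSO$ is the class
of continuous self-maps of $\Omega$ of the form
\[
 T(\theta,x)=(R_\omega(\theta),f(\theta,x)),\qquad
 R_\omega(\theta)=\theta+\omega,\quad \omega\notin\mathbb{Q}.
\]

\begin{definition}
A \emph{curve} is the graph of a continuous map $\SI\to\I$. A curve $\Gamma$ has
\emph{period} $p$ if $T^p(\Gamma)=\Gamma$ and
$\Gamma,T(\Gamma),\dots,T^{p-1}(\Gamma)$ are pairwise disjoint. It is
\emph{invariant} if $p=1$. We write $\Per(T)\subset\N=\{1,2,\dots\}$ for the set
of periods of the curves of $T$.
\end{definition}

Fabbri, J\"ager, Johnson and Keller \cite{FJJK} proved the Sharkovski\u{\i}
Theorem in $\cSO$ for objects more general than curves, called strips. For curves
it fails. Hric and J\"ager \cite[Proposition~6.2]{HJ} gave a map with
$3\in\Per(T)$ and $1\notin\Per(T)$. Alsed\`a, Ma\~nosas and Morales \cite{AMM}
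gave a map with non-increasing fibre maps which exchanges the boundary circles
and has no invariant curve. Both examples are built by inserting vertical
segments along an orbit, and both are only shown to be continuous.

Two questions remain. \emph{Does an invariant curve exist when the map is a
smooth, or analytic, diffeomorphism, at least for some frequencies?} And
\emph{which sets can $\Per(T)$ be?} Our main result answers the first one in the
negative, with no arithmetic condition.

\begin{MainTheorem}\label{ThA}
For every irrational $\omega$ there exists a real-analytic diffeomorphism
$T\in\cSO$ of the closed cylinder, with base $R_\omega$ and $\partial_xf<0$,
which exchanges the two boundary circles and has no invariant curve.
\end{MainTheorem}

Like the map of \cite{AMM}, ours has an invariant pseudo-curve that contains no
arc of a curve (Theorem~\ref{concrete}). The next result answers the second
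question.

\begin{MainTheorem}\label{ThB}
Let $\omega$ be irrational and let $P$ be any subset of $\N$. Among the maps of
$\cSO$ with base $R_\omega$ the following statements hold.
\begin{enumerate}[(a)]
\item There is a $C^\infty$ map with $\Per(T)=P$.
\item If $P$ is finite, then $\Per(T)=P$ on a non-empty $C^1$-open set of maps
($C^0$-open if $P=\emptyset$). In particular, $f$ can be a polynomial in $x$,
$\cos2\pi\theta$ and $\sin2\pi\theta$.
\item If $\I=\R$, there is a real-analytic map with $\Per(T)=P$.
\end{enumerate}
\end{MainTheorem}

We do not know whether every infinite $P$ is realized by a real-analytic map of
the \emph{compact} cylinder.

The map of Theorem~\ref{ThA} comes from a non-smooth period-doubling
bifurcation. Non-smooth saddle-node bifurcations, where the fibre maps increase,
were found by Herman \cite{H} for projective cocycles, and studied by Bjerkl\"ov
\cite{B}, J\"ager \cite{J09} and Fuhrmann \cite{F} for Diophantine $\omega$.
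Closest to our mechanism is the symmetric example of \cite{J09}, with a
discontinuous repeller between two attractors. Composing it with its symmetry
gives decreasing fibre maps, but it needs a Diophantine $\omega$ and a forcing
function with a corner. An analytic version is studied numerically in
\cite{JMT}. Recently Martinez-Vergara and Tatjer \cite{MT} proved a non-smooth
period doubling for a non-invertible piecewise linear family, in which the
repelling invariant curve stays continuous.

To prove Theorem~\ref{ThA} we join a map with a repelling invariant curve to a
map with an attracting one. If all the maps on the path had an invariant curve,
one of these curves would have zero Lyapunov exponent. We exclude this by
choosing the forcing function at random. Several ideas are borrowed. Our
\emph{dips} are finite versions of the sink-source orbits of \cite{J09}.
Excluding multiple resonances for all parameters at once is the scheme of von
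Dreifus and Klein \cite{DK}, and Lemma~\ref{wegner} replaces the Wegner estimate
in it. Random sampling functions were used for Schr\"odinger operators by Chan
\cite{Chan} and Chulaevsky \cite{Chu}, and semialgebraic bounds by Bourgain and
Goldstein \cite{BG}. We combine the latter with Taylor approximation as Yomdin
does in \cite{Y}. Products such as those of Lemma~\ref{product} are standard in
that field (see \cite{AJ}).

Section~\ref{prelim} collects preliminary results. In Section~\ref{family} we
define the family of maps and the scales. In Section~\ref{mainproof} we state two
propositions and deduce Theorem~\ref{ThA} from them. Their proofs are postponed
to Sections~\ref{probproof} and~\ref{detproof}. Section~\ref{periods} contains
the proof of Theorem~\ref{ThB}, which is elementary and independent of
Theorem~\ref{ThA}.

\section{Definitions and preliminary results}\label{prelim}

Let $\|t\|$ be the distance from $t$ to $\Z$. A \emph{denominator} is the
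denominator of a continued fraction convergent of $\omega$. If $2\le q<Q$ are
consecutive denominators, then there is $p$ coprime to $q$ such that
\begin{equation}\label{cf}
 \frac1{2qQ}<\Bigl|\omega-\frac pq\Bigr|<\frac1{qQ},\qquad\text{and}\qquad
 \|k\omega\|\ge\frac1{2Q}\quad\text{for }0<|k|<Q.
\end{equation}

A \emph{pseudo-curve} is the closure of the graph of a continuous function
defined on a residual set $G\subset\SI$. Its fibres over $G$ are points. An
invariant pseudo-curve is a minimal set, and if it contains an \emph{arc of a
curve} (the graph of a continuous function on an arc) then it is a curve
\cite[Lemmas~2.2 and~2.3]{AMM}.

We will use Milnor's bound \cite{M}: a subset of $\R^n$ defined by polynomial
equations of degree at most $D$ has at most $D(2D-1)^{n-1}$ connected components.

In the rest of this section $(s_k)$ is a real sequence with
$|s_{k+1}-s_k|\le5$, and intervals are intervals of integers. For $I=[a,b]$ we set
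\[
 |I|=b-a,\qquad \osc I=\max_Is-\min_Is,\qquad
 \Var I=\sum_{a\le k<b}|s_{k+1}-s_k|.
\]
Two intervals are \emph{non-overlapping} if they share at most an endpoint.

\begin{definition}[Dips]
The \emph{depth} of $I=[a,b]$ is $\min\{s_a,s_b\}-\min_Is$. For $u>0$, a
\emph{$u$-dip} is an interval of depth at least $u$. It is \emph{minimal} if it
contains no other $u$-dip. We denote by $d_I(u)$ the largest number of pairwise
non-overlapping $u$-dips in $I$, and we set
\[
 \Delta_I(u,u')=2\int_u^{u'}d_I(t)\,dt.
\]
\end{definition}

The function $d_I$ is non-increasing and vanishes for $u>\osc I$. If $I$ is cut
at $c$ points into pieces $I_j$, then
\begin{equation}\label{cut}
 \sum_jd_{I_j}(u)\le d_I(u)\le c+\sum_jd_{I_j}(u).
\end{equation}

\begin{lemma}\label{dips}
The following statements hold.
\begin{enumerate}[(a)]
\item If $[a,b]$ is a minimal $u$-dip on which $s$ is smallest at $c$, then
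$s_a=\max_{[a,c]}s$ and $s_b=\max_{[c,b]}s$. Every interval $J\subset[a,b]$ has
$\osc J\le u+5$ and $\Delta_J(u,\infty)\le10$.
\item For every interval $I$,
$\ \Delta_I(0,\infty)\le\Var I\le2\osc I+\Delta_I(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By minimality, $s_k<s_c+u$ for $a<k<b$. This gives the first assertion and
the bound on the oscillation. Also $d_J(t)\le1$ for $t\ge u$.

(b) We prove, by induction on $|I|$, the identity
\[
 \Var I=\bigl(2\max_Is-s_a-s_b\bigr)+\Delta_I(0,\infty).
\]
It is trivial if $|I|\le1$. Otherwise let $M=s_c$ be the largest value of $s$ at
an interior point. Replace $s_a$ and $s_b$ by $\min\{s_a,M\}$ and
$\min\{s_b,M\}$, which lowers them by some $x,y\ge0$. Then $\Var I$ decreases by
$x+y$, and the bracket by $|x-y|$. The depths of the proper subintervals do not
change, and are at most $M-\min_Is$. The depth of $I$ changes only if
$\min\{x,y\}>0$, and then it drops by that amount to $M-\min_Is$. So
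$\Delta_I(0,\infty)$ decreases by $2\min\{x,y\}$, and both sides decrease
equally.

Thus we may assume that $s_c=\max_Is$. A $u$-dip with $c$ in its interior then
contains a $u$-dip with endpoint $c$. Hence each of the three terms is additive
when $I$ is cut at $c$, and the induction hypothesis applies.
\end{proof}

\section{A family of skew products and a sequence of scales}\label{family}

Fix $\omega$. Until the end of Section~\ref{detproof}, $\lambda$ is a number
that is sufficiently large in terms of $\omega$ alone, and $C$ denotes absolute
constants. Set
\[
 r(x)=(1+\lambda^4x^2)^{-1/2},\qquad g(x)=\lambda^2x\,r(x)+\lambda^{-5}x,\qquad
 \alpha(x)=\log_\lambda g'(x).
\]
We have $g'=\lambda^2r^3+\lambda^{-5}$ and $(\lambda^2xr)^2=1-r^2$. So $g$ is an
increasing analytic diffeomorphism of $\R$, and
\begin{equation}\label{gbounds}
 |g(x)|\le1+\lambda^{-5}|x|,\qquad|\alpha|\le5,\qquad|g''/g'|\le2\lambda^2.
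\end{equation}

\begin{lemma}\label{onestep}
Let $|x|\le4$ and $x'=v-g(x)$. If $\alpha(x)<1$ and $\alpha(x')>-1$, then
$\dist(v,\{-1,1\})\le\lambda^{-1/2}$.
\end{lemma}

\begin{proof}
We have $r(x)^3<\lambda^{-1}$, so
$\bigl||g(x)|-1\bigr|\le\lambda^{-2/3}+4\lambda^{-5}$. From
$\lambda^{-1}<g'(x')\le\lambda^{-4}|x'|^{-3}+\lambda^{-5}$ we get
$|x'|\le2/\lambda$. Finally, $v=x'+g(x)$.
\end{proof}

A real-analytic function $V\colon\SI\to\R$ is \emph{admissible} if
$|V^{(j)}|\le1/2$ for $0\le j\le2000$. For such $V$ and $\beta\in[0,2]$ we
consider on $\SI\times\R$ the map
\[
 T_\beta(\theta,x)=\bigl(\theta+\omega,\ \beta+V(\theta)-g(x)\bigr).
\]
By \eqref{gbounds}, $\SI\times[-4,4]$ is mapped into itself and contains every
invariant curve. We write
\[
 \bv_\ell(\theta)=\bigl(\beta+V(\theta+k\omega)\bigr)_{0\le k<\ell}\in\R^\ell,
\]
and we use the maximum norm in $\R^\ell$.

\begin{definition}
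The compact set $\cD(\ell,u)\subset\R^\ell$ consists of the vectors
$(v_0,\dots,v_{\ell-1})$ for which there are $x_0,\dots,x_\ell\in[-4,4]$ with
$x_{k+1}=v_k-g(x_k)$ such that the sequence
\begin{equation}\label{sk}
 s_k=\alpha(x_0)+\dots+\alpha(x_{k-1})
\end{equation}
has a $u$-dip in $[0,\ell]$.
\end{definition}

Thus a dip is a piece of orbit that first contracts and then expands the fibre,
each time by a factor of at least $\lambda^u$.

\begin{definition}[Scales]
Let $N_0=1000$ and let $Q_0$ be the least denominator with $Q_0\ge10^6$. Given
$N_n$, set $K_n=\lambda^{N_n/1000}$, let $Q_{n+1}$ be the least denominator with
$Q_{n+1}\ge K_n^6$, and set
\[
 m_n=\lceil Q_{n+1}/K_n^3\rceil,\qquad j_n=\lceil2\log_2K_n\rceil,\qquad
 N_{n+1}=2^{j_n}m_n.
\]
\end{definition}

From the definition,
\begin{equation}\label{scales1}
 m_n\ge K_n^3,\qquad m_n^2\ge Q_{n+1},\qquad N_{n+1}\le4Q_{n+1}/K_n.
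\end{equation}
We have $K_0=\lambda$, and $Q_n\le N_n^2$ for $n\ge1$. Since $\lambda$ is large,
it follows that
\begin{equation}\label{scales2}
 N_n\le Q_n\le K_n,\qquad N_{n+1}\ge2N_n,\qquad
 \sum_{n\ge0}N_n/Q_n\le1/500.
\end{equation}
No upper bound for $Q_{n+1}$ in terms of $Q_n$ is needed anywhere.

\begin{lemma}\label{product}
Let $m_n\le u\le N_{n+1}$ and let $J\subset[-Q_{n+1}/2,Q_{n+1}/2]$ be a set of at
most $32u$ consecutive integers. Then
\[
 \prod_{k\in J\setminus\{0\}}\|k\omega\|\ge\lambda^{-u/1000}.
\]
The same holds for $u=N_0$ and $J\subset[-Q_0/2,Q_0/2]$.
\end{lemma}

\begin{proof}
The last statement is clear because $Q_0$ does not depend on $\lambda$. For the
first, put $q=Q_n\le u$, $Q=Q_{n+1}$ and $b=\lceil32u/q\rceil$. Enlarging $J$
only decreases the product. So we may assume that $J\subset(-Q,Q)$ consists of
$b$ consecutive blocks of $q$ integers, where $bq\le33u<Q/2$.

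From each block remove an integer $k$ with the smallest $\|k\omega\|$. By
\eqref{cf} the points $k\omega$ of a block are $1/(2q)$-separated, so the $i$-th
smallest remaining value is at least $i/(4q)$. The product of the remaining
values of a block is therefore at least $(q-1)!/(4q)^{q-1}\ge(4e)^{-q}$.

The removed points $k\omega$ with $k\ne0$, together with $0$, are
$1/(2Q)$-separated. In the same way they contribute at least
$b!/(4Q)^b\ge(b/(4eQ))^b$. Moreover
$b/Q\ge m_n/(qQ)\ge K_n^{-4}$. Hence, by \eqref{scales2}, the whole product is at
least
\[
 (4e)^{-66u}K_n^{-132u/Q_n}\ge(4e)^{-66u}\lambda^{-u/2000}\ge\lambda^{-u/1000}.
 \qedhere
\]
\end{proof}

\section{Good forcing functions. Proof of Theorem~\ref{ThA}}\label{mainproof}

\begin{definition}
An admissible $V$ is \emph{good} if the following conditions hold for all
$\beta\in[0,2]$, $\theta\in\SI$ and $n\ge0$.
\begin{enumerate}[({G.}1)]
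\item At most two integers $k\in[0,Q_0/2]$ satisfy
$\dist(\beta+V(\theta+k\omega),\{-1,1\})\le\lambda^{-1/2}$.
\item For every integer $u\in[m_n,N_{n+1}]$, there are no three pairwise
non-overlapping intervals $[k_i,k_i+\ell_i]\subset[0,Q_{n+1}/2]$ with
$\ell_i\le32u$ and $\bv_{\ell_i}(\theta+k_i\omega)\in\cD(\ell_i,u)$.
\item The set $Z_n=\{t\in\SI:\bv_{32N_n}(t)\in\cD(32N_n,N_n)\}$ is covered by at
most $K_n$ arcs of length at most $2K_n^{-10}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{exists}
For all sufficiently large $\lambda$ there exists a good $V$.
\end{proposition}

\begin{proposition}\label{noneutral}
Let $V$ be good and $\beta\in[0,2]$. For every orbit $(\theta_k,x_k)_{k\ge0}$ of
$T_\beta$ in $\SI\times[-4,4]$, the sequence \eqref{sk} satisfies
$s_k/k\not\to0$.
\end{proposition}

These two results give the following more precise form of Theorem~\ref{ThA}.

\begin{theorem}\label{concrete}
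Let $V$ be good. There is $\beta\in(0,2)$ such that $T=T_\beta$ has the following
properties.
\begin{enumerate}[(a)]
\item $T$ has no invariant curve.
\item $\A=\bigcap_{n\ge0}T^n(\SI\times[-4,4])$ is a compact connected set of
positive area with $T(\A)=\A$. Its fibres are intervals, which are points over a
residual set. It contains an invariant pseudo-curve and no arc of a curve.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Each $T_\beta$ has at most one invariant curve. Indeed, the difference of two
of them cannot be positive everywhere or negative everywhere, because the fibre
maps decrease. So it vanishes at a point, hence on a dense orbit.

Suppose that every $T_\beta$, $\beta\in[0,2]$, has an invariant curve, the graph
of $\psi_\beta$, and set
$L(\beta)=\int\alpha(\psi_\beta(\theta))\,d\theta$. By unique ergodicity,
$s_k/k\to L(\beta)$ uniformly on this curve. So $L(\beta)\ne0$ by
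Proposition~\ref{noneutral}. The function $\psi_\beta$ solves
\[
 \psi\circ R_\omega+g\circ\psi-V-\beta=0
\]
in $C^0(\SI)$. The derivative of the left-hand side with respect to $\psi$ is
$h\mapsto(h+Wh)\circ R_\omega$, where
$Wh=(g'(\psi_\beta)h)\circ R_\omega^{-1}$. The operators $W^{\pm1}$ have spectral
radii $\lambda^{\pm L(\beta)}$, so $\mathrm{Id}+W$ is invertible. By the Implicit
Function Theorem and uniqueness, $\psi_\beta$ depends continuously on $\beta$.
Hence $L$ has constant sign.

If $|g(x)|\le3/4$, then $|x|\le2\lambda^{-2}$ and $g'(x)\ge\lambda^2/4$. So
$\psi\mapsto g^{-1}(V-\psi\circ R_\omega)$ is a contraction of
$\{|\psi|\le1/4\}$ into itself, its fixed point is $\psi_0$, and $L(0)>0$. On
$[1/4,4]$ we have $0<g<5/4$ and $g'<1/2$. So
$\psi\mapsto(2+V-g\circ\psi)\circ R_\omega^{-1}$ is a contraction of
$\{1/4\le\psi\le4\}$ into itself, and $L(2)<0$. This is a contradiction. Since
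$T_0$ and $T_2$ do have invariant curves, (a) follows.

(b) The fibres of $\A$ are intervals $[\varphi^-(\theta),\varphi^+(\theta)]$, with
$\varphi^\pm$ semicontinuous. So $\A$ is connected, and clearly $T(\A)=\A$.

We use J\"ager's classification \cite[Theorem~4.2]{J03}. If the fibre maps of a
smooth map of $\cSO$ have positive derivative and negative Schwarzian derivative,
then, up to null sets, it has one measurable invariant graph, with Lyapunov
exponent $\le0$; or two, with one negative and one zero exponent; or three, with
exponents of signs $-,+,-$ from bottom to top. The ergodic measures are the lifts
of Lebesgue measure to these graphs \cite[Theorem~1.8.4]{Ar}.

This applies to $S=T^2$ on $\SI\times[-4,4]$. Indeed, with $z=\lambda^2x$ and
$c=\lambda^{-7}r^{-3}\le71/\lambda$,
\[
 2g'g'''-3(g'')^2=3\lambda^8r^{10}\bigl(2(1+c)(4z^2-1)-9z^2\bigr)<0.
\]
We also use that, if all the measures on a compact set $X=S(X)$ have negative
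(respectively positive) exponent, then some iterate of $S$ has fibre derivative
less than $1/2$ (respectively greater than $2$) on $X$ \cite{SS}. If the fibres
of such an $X$ are intervals, they must be points, and $X$ is a curve.

The map $T$ permutes the graphs of $S$, reversing their order and preserving
their exponents. So there are not exactly two. If there were only one, its
exponent would be non-zero by unique ergodicity and
Proposition~\ref{noneutral}, and $\A$ would be an invariant curve. So there are
three. Hence $\A$ has positive area, and the measure $\mu$ on the middle graph is
$T$-invariant.

Let $G$ be the residual, $R_\omega$-invariant set of common continuity points of
$\varphi^\pm$. Let $M^\pm$ be the pseudo-curves defined by $\varphi^\pm|_G$. They
are exchanged by $T$. So they are $S$-minimal, hence equal or disjoint.

Suppose that they are disjoint. Then neither carries $\mu$, so they carry the two
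measures of negative exponent. Thus there are $\delta>0$ and $n$ such that $S^n$
at least halves every vertical segment that meets $M^+$ and is shorter than
$\delta$. The set of $\theta$ over which $M^+$ has diameter less than $\delta$ is
open, non-empty and forward invariant under $R_\omega^{2n}$, so it is $\SI$. It
follows that $M^+$, and also $M^-$, is an attracting curve of $S$. The points
between them that are attracted to neither form a compact set $X=T(X)$ whose
fibres are non-empty intervals. It carries only $\mu$, so it is an invariant
curve, contrary to (a).

Therefore $M^+=M^-$ is an invariant pseudo-curve and $\varphi^+=\varphi^-$ on
$G$. An arc of a curve in $\A$ would lie in $M^+$, because $G$ is dense. Then
$M^+$ would be a curve, again contrary to (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
Take $T$ from Proposition~\ref{exists} and Theorem~\ref{concrete}(a), and write
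it in the coordinate $y\in(-1,1)$ given by $x=\tan(\pi y/2)$. Near $y=\pm1$ the
function $z=1/x$ is an analytic coordinate, in which the fibre map is
\[
 z\longmapsto\frac{z}{z\bigl(\beta+V(\theta)\mp(1+\lambda^{-4}z^2)^{-1/2}\bigr)-\lambda^{-5}}.
\]
This is analytic near $z=0$, with derivative $-\lambda^5$ there. So $T$ extends
to an analytic diffeomorphism of $\SI\times[-1,1]$ that exchanges the boundary
circles. An invariant curve meeting the boundary would contain both circles,
which is impossible. So the extension has no invariant curve.
\end{proof}

\section{Proof of Proposition~\ref{exists}}\label{probproof}

Let $\xi_j,\xi'_j$ be independent standard Gaussian variables, and let
\[
 V(\theta)=\eta\sum_{j\ge0}e^{-j}(\xi_j\cos2\pi j\theta+\xi'_j\sin2\pi j\theta).
\]
This function is almost surely real-analytic. We fix the absolute constant
$\eta>0$ so that $V$ is admissible with probability at least $1/2$. We will show
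that the probability that $V$ is admissible but not good tends to $0$ as
$\lambda\to\infty$.

\begin{definition}
Let $\mathbf e=((-1)^k)_{0\le k<\ell}$. A compact set $D\subset\R^\ell$ is
\emph{$(\eps,\gamma)$-thin} if, for every $v\in\R^\ell$, the set
$\{t\in\R:\dist(v+t\mathbf e,D)\le3\eps\}$ has measure at most $\gamma\eps$.
\end{definition}

\begin{lemma}\label{wegner}
The set $\cD(\ell,u)$ is $(\lambda^{-u},C\lambda^4\ell^5)$-thin.
\end{lemma}

\begin{proof}
Put $\eps=\lambda^{-u}$ and $\rho=1/(16\lambda^2\ell)$. Let $Y$ be a $\rho$-dense
subset of $[-4,4]$ with at most $C\lambda^2\ell$ points. Given $v\in\R^\ell$, let
$F_{i,j}$ be the composition of the maps $x\mapsto v_k-g(x)$ for
$k=i,\dots,j-1$. For $0\le a<c<b\le\ell$ and $y,y'\in Y$ set
\[
 \Phi(v)=F_{a,c}(y)-F_{c,b}^{-1}(y').
\]
There are at most $C\lambda^4\ell^5$ such functions.

We claim that every $v\in\cD(\ell,u)$ satisfies $|\Phi(v)|\le\eps$ for one of
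them. Let $(x_k)$ be an orbit for $v$ with a minimal $u$-dip $[a,b]$, on which
$s$ is smallest at $c$. Observe that if $|z-x_i|\lambda^{s_k-s_i}\le2\rho$ for
$i\le k\le j$, then for these $k$
\begin{equation}\label{distortion}
 \tfrac12|z-x_i|\lambda^{s_k-s_i}\le|F_{i,k}(z)-x_k|\le2|z-x_i|\lambda^{s_k-s_i}.
\end{equation}
Indeed, as long as \eqref{distortion} holds the two orbits are $4\rho$-close. So,
by \eqref{gbounds}, each step adds at most $8\lambda^2\rho=1/(2\ell)$ to the
logarithm of the distortion, and $1/2<\log2$.

Choose $y,y'\in Y$ within $\rho$ of $x_a,x_b$ respectively. By
Lemma~\ref{dips}(a) we may apply \eqref{distortion} on $[a,c]$ to $z=y$, and we
get $|F_{a,c}(y)-x_c|\le2\rho\eps$. We may also apply it on $[c,b]$ to
$z=x_c\pm2\rho\lambda^{s_c-s_b}$. The images of these two points under $F_{c,b}$
lie on opposite sides of $x_b$, at distance at least $\rho$. So
$|F_{c,b}^{-1}(y')-x_c|\le2\rho\eps$, and the claim follows.

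The maps $x\mapsto v_k-g(x)$ and $x\mapsto g^{-1}(v_k-x)$ decrease in $x$ and
increase in $v_k$. Hence $(-1)^{c-1}\Phi$ is non-decreasing in each variable
$(-1)^kv_k$, and its derivative in the variable with $k=c-1$ equals $1$.
Suppose that $v+t\mathbf e$ and $v+t'\mathbf e$ are within $3\eps$ of points $w$
and $w'$ of $\{|\Phi|\le\eps\}$, and that $t'-t>6\eps$. Then
$(-1)^k(w'_k-w_k)\ge t'-t-6\eps$ for all $k$, so $t'-t-6\eps\le2\eps$. Thus each
$\Phi$ accounts for a set of values of $t$ of diameter at most $8\eps$.
\end{proof}

The next lemma says that the two parameters $\beta$ and $\theta$ are unlikely to
satisfy three thin conditions.

\begin{lemma}\label{three}
Let $\eps\le1$. For $i=1,2,3$, let $D_i\subset\R^{\ell_i}$ be
$(\eps,\gamma)$-thin and let $t_i\in\SI$. Consider the
$\ell=\ell_1+\ell_2+\ell_3$ \emph{nodes} $t_i+k\omega$, $0\le k<\ell_i$. Assume
that the product of the distances from any node to the other ones is at least
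$\Pi>0$. Then the probability that $V$ is admissible and that, for some
$(\beta,\theta)\in[0,2]\times\SI$,
\[
 \dist(\bv_{\ell_i}(\theta+t_i),D_i)\le2\eps\qquad(i=1,2,3),
\]
is at most $C^\ell\Pi^{-6}\gamma^3\eps$.
\end{lemma}

\begin{proof}
Since $|V'|\le1/2$, we may restrict $(\beta,\theta)$ to a fixed grid of at most
$6\eps^{-2}$ points, provided that we replace $2\eps$ by $3\eps$. Fix a point of
the grid. For a node $z$, the trigonometric polynomial
\[
 t\longmapsto\prod_{z'\ne z}\frac{\sin^2\pi(t-\theta-z')}{\sin^2\pi(z-z')},
\]
where $z'$ runs over the other nodes, has degree less than $\ell$ and is bounded
by $\Pi^{-2}$. Signed sums of these give $h_1,h_2,h_3$, bounded by
$\ell\Pi^{-2}$, with $h_i(\theta+t_j+k\omega)=(-1)^k\delta_{ij}$ for
$0\le k<\ell_j$. In the basis $\eta e^{-j}\cos2\pi jt$, $\eta e^{-j}\sin2\pi jt$,
the coefficient vectors of the $h_i$ are linearly independent and have Euclidean
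norm at most $C^\ell\Pi^{-2}$.

Projecting the Gaussian coefficients orthogonally onto their span, we write
$V=V^\perp+\sum_i\zeta_ih_i$. Here $(\zeta_1,\zeta_2,\zeta_3)$ is independent of
$V^\perp$ and, by Hadamard's inequality, has density at most
$(C^\ell\Pi^{-2})^3$. Given $V^\perp$, the $i$-th condition involves only
$\zeta_i$ and confines it to a set of measure at most $\gamma\eps$. Summing over
the grid gives the lemma.
\end{proof}

In particular, by Lemma~\ref{wegner}, if $u\ge1000$, $\ell_i\le32u$,
$D_i=\cD(\ell_i,u)$, $\eps=\lambda^{-u}$ and $\Pi=\lambda^{-u/40}$, then the
probability in Lemma~\ref{three} is at most
\begin{equation}\label{prob}
 C^u\lambda^{3u/20}\lambda^{12}\lambda^{-u}\le\lambda^{-u/2}.
\end{equation}

\begin{lemma}\label{arcs}
Let $V$ be admissible, $\beta\in[0,2]$, $u=N_n$, $\ell=32u$ and
$\eps=\lambda^{-u}$. Then $Z_n$ is covered by at most $K_n$ arcs (possibly
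points), all of whose points $\theta$ satisfy
$\dist(\bv_\ell(\theta),\cD(\ell,u))\le2\eps$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into at most $2\lambda^{u/2000}$ closed intervals of length at
most $\eps^{1/2000}$. On such an interval $U$, each function
$\beta+V(\theta+k\omega)$ is within $\eps$ of a Taylor polynomial $P_k(\theta)$
of degree less than $2000$. Let $Z_U$ be the set of $\theta\in U$ with
$\dist((P_k(\theta))_k,\cD(\ell,u))\le\eps$. It contains $Z_n\cap U$, and its
points satisfy the required inequality.

The set $Z_U$ is the union, over $0\le a<c<b\le\ell$, of the projections to the
$\theta$-axis of the sets defined by
\begin{gather*}
 \theta\in U,\qquad |x_k|\le4,\qquad r_k\ge0,\qquad r_k^2(1+\lambda^4x_k^2)=1,\\
 |x_{k+1}+\lambda^2x_kr_k+\lambda^{-5}x_k-P_k(\theta)|\le\eps,\\
 p_0=1,\qquad p_{k+1}=p_k(\lambda^2r_k^3+\lambda^{-5}),\qquad
 p_c\le\eps p_a,\qquad p_c\le\eps p_b.
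\end{gather*}
Write each polynomial inequality $A\ge0$ as $A=w^2$, with a new variable $w$. We
get equations of degree at most $2000$ in at most $Cu$ variables. By Milnor's
bound, $Z_U$ has at most $C^u$ components. Finally,
$2\lambda^{u/2000}C^u\le K_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exists}]
For each condition we bound the probability that $V$ is admissible and violates
it.

(G.1) The set $\{-1,1\}\subset\R$ is $(\lambda^{-1/2},12)$-thin. Apply
Lemma~\ref{three}, with $\Pi=(2Q_0)^{-2}$, to each triple of distinct integers in
$[0,Q_0/2]$. The total probability is at most $CQ_0^{15}\lambda^{-1/2}$.

(G.2) Given $n$ and $u$, there are at most $Q_{n+1}^6\le u^{12}$ triples of
intervals. For each triple, Lemma~\ref{product} shows that the products of
distances between the nodes are at least $\lambda^{-3u/1000}$. So \eqref{prob}
applies. The ranges $[m_n,N_{n+1}]$ are pairwise disjoint, and hence the total
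probability is at most $\sum_{u\ge1000}u^{12}\lambda^{-u/2}$.

(G.3) Let $u=N_n$ and $\tau=K_n^{-10}=\lambda^{-u/100}$. If (G.3) fails, one of
the arcs of Lemma~\ref{arcs} contains three points
$\theta,\theta+\tau,\theta+2\tau$. This is the event of Lemma~\ref{three} with
$t_i=(i-1)\tau$ and $\ell_i=32u$. We have $32u<Q_n/2$ and $2\tau\le1/(4Q_n)$. So,
by \eqref{cf}, $\|k\omega+j\tau\|\ge\frac12\|k\omega\|$ for $0<|k|<32u$ and
$|j|\le2$. By Lemma~\ref{product}, the products of distances are at least
\[
 \tau^2\,2^{-96u}\lambda^{-3u/1000}=2^{-96u}\lambda^{-23u/1000}\ge\lambda^{-u/40}.
\]
By \eqref{prob}, the total probability is at most $\sum_n\lambda^{-N_n/2}$.

The three bounds tend to $0$ as $\lambda\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{noneutral}}\label{detproof}

Fix the orbit and its sequence $(s_k)_{k\ge0}$. Most steps of this sequence have
size at least $1$. We will show that the small dips account for only a small part
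of its variation. More precisely, we prove by induction on $n$:
\begin{itemize}
\item[(a$_n$)] Every minimal $N_n$-dip has length at most $32N_n$.
\item[(b$_n$)] For every interval $I$,
\[
 |I|\le2\osc I+\Delta_I(N_n,\infty)+\sum_{i=0}^n9N_i\Bigl(1+\frac{3|I|}{Q_i}\Bigr).
\]
\end{itemize}
By \eqref{scales2}, (b$_n$) implies
\begin{equation}\label{key}
 \tfrac12|I|\le2\osc I+\Delta_I(N_n,\infty)+18N_n.
\end{equation}
This gives the proposition. Indeed, if $s_k/k\to0$, then $I=[0,50N_n]$ has
$\osc I<N_n$ for large $n$. So $\Delta_I(N_n,\infty)=0$, and \eqref{key} yields
$25N_n\le20N_n$, a contradiction.

Note that any interval $I$ can be cut into at most $1+3|I|/Q_i$ pieces of length
at most $Q_i/2$.

\medskip\noindent\textbf{The case $n=0$.}
Call $k$ \emph{resonant} if
$\dist(\beta+V(\theta_k),\{-1,1\})\le\lambda^{-1/2}$. For $I=[a,b]$, let $\nu(I)$
be the number of resonant $k\in[a,b)$. By (G.1), $\nu(I)\le2$ if $|I|\le Q_0/2$,
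and $\nu(I)\le2(1+3|I|/Q_0)$ in general.

By Lemma~\ref{onestep}, if $k$ is not resonant and $\alpha(x_k)<1$, then
$\alpha(x_{k+1})\le-1$. So, if $k<k'$ and $|\alpha(x_k)|,|\alpha(x_{k'})|<1$,
then $[k,k')$ contains a resonant index. Also, if $s$ is smallest on a dip at
$c$, then $c-1$ is resonant. Hence
\[
 |I|\le\Var I+\nu(I)+1\qquad\text{and}\qquad d_I(u)\le\nu(I)\quad\text{for all }u>0.
\]
Together with Lemma~\ref{dips}(b) this gives
\[
 |I|\le2\osc I+\Delta_I(N_0,\infty)+(2N_0+1)\nu(I)+1,
\]
and (b$_0$) follows. If $I$ lies in a minimal $N_0$-dip and $|I|\le Q_0/2$, the
same inequality and Lemma~\ref{dips}(a) give $|I|\le6N_0+23$. Since
$32N_0+1\le Q_0/2$, this proves (a$_0$).

\medskip\noindent\textbf{The induction step.}
Assume (a$_n$) and (b$_n$), and write
\[
 N=N_n,\quad K=K_n,\quad m=m_n,\quad Q=Q_{n+1},\quad N'=N_{n+1}.
\]
If $u\ge m$ and $J$ lies in a minimal $u$-dip, then \eqref{key},
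Lemma~\ref{dips}(a) and $m\ge18N$ give
\begin{equation}\label{flat}
 \tfrac12|J|\le5u+\Delta_J(N,u).
\end{equation}

\medskip\noindent\textbf{Claim 1.}
\emph{If $|I|\le Q/2$, then $\Delta_I(N,m)\le9Km$.}

\smallskip
By (a$_n$), the left endpoint $a$ of a minimal $N$-dip satisfies
$\theta_a\in Z_n$. Suppose that two such endpoints in $I$, at distance $k>0$,
fall in the same arc of (G.3). Then $k\le Q/2$ and $\|k\omega\|\le2K^{-10}$. Let
$q<K^6$ be the denominator preceding $Q$. If $q$ did not divide $k$, then
\eqref{cf} would give $\|k\omega\|\ge1/(2q)>2K^{-10}$. So $q$ divides $k$, and
\eqref{cf} gives $\|k\omega\|\ge k/(2qQ)$. Thus $k\le4Q/K^4\le m/2$.

Since also $32N\le m/2$, there are at most $K$ subintervals of $I$, of length at
most $m$, such that every minimal $N$-dip in $I$ lies in one of them. Cut $I$ at
their endpoints. The pieces outside these subintervals contain no $N$-dip. The
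other pieces have total variation at most $5Km$. By \eqref{cut} and
Lemma~\ref{dips}(b), $\Delta_I(N,m)\le4Km+5Km$, as claimed.

\medskip\noindent\textbf{Claim 2.}
\emph{If $|I|\le Q/2$, then $\Delta_I(N,N')\le6N'$.}

\smallskip
Let $u\in[m,N']$ be an integer, and take $d_I(u)$ pairwise non-overlapping
minimal $u$-dips in $I$. By (G.2), at most two of them have length at most $32u$.
By \eqref{flat}, every other one, $J$, satisfies $\Delta_J(N,u)\ge8u$. So, by
\eqref{cut},
\[
 d_I(u)\le2+\frac{\Delta_I(N,u)}{8u}.
\]
As $d_I$ is non-increasing,
\[
 \Delta_I(N,2u)\le\Delta_I(N,u)+2u\,d_I(u)\le\tfrac54\Delta_I(N,u)+4u.
\]
Therefore the numbers $w_j=\Delta_I(N,2^jm)/(2^jm)$ satisfy
$w_{j+1}\le\frac58w_j+2$ for $0\le j<j_n$, and $w_0\le9K$ by Claim~1. Since
$(5/8)^{j_n}\le K^{-4/3}$, we get $w_{j_n}\le9K^{-1/3}+16/3\le6$. This proves the
claim.

\medskip
If $J$ lies in a minimal $N'$-dip and $|J|\le Q/2$, then $|J|\le22N'$ by
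\eqref{flat} and Claim~2. Since $32N'+1\le Q/2$, this proves (a$_{n+1}$).
Finally, cut an arbitrary $I$ into at most $1+3|I|/Q$ pieces of length at most
$Q/2$. By \eqref{cut} and Claim~2,
\[
 \Delta_I(N,N')\le(6N'+2N')(1+3|I|/Q).
\]
Substituting this in (b$_n$) gives (b$_{n+1}$).\qed

\section{Sets of periods. Proof of Theorem~\ref{ThB}}\label{periods}

A periodic curve is a minimal set of an iterate of $T$. Consequently:
\begin{itemize}
\item[($*$)] If the orbit of one point of a periodic curve $\Gamma$ converges to
the union of a periodic orbit of curves, then $\Gamma$ is one of these curves.
\end{itemize}
We will prescribe some periodic circles and use ($*$) to exclude all other
curves. The tool is a transition from $0$ to $1$ that takes place in an S-shaped
band.

\begin{lemma}\label{S}
There are $\delta\in(0,1/2)$ and a $C^\infty$ function
$\sigma\colon\SI\times[0,1]\to[0,1]$, with $\sigma(\theta,y)=0$ for $y\le\delta$
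and $\sigma(\theta,y)=1$ for $y\ge1-\delta$, such that every curve in
$\SI\times[0,1]$ has a point where $\sigma\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$
on $[1,\infty)$. Set $H(\theta,z)=z^3-3z+4\cos2\pi\theta$ and
$\sigma(\theta,y)=\chi(H(\theta,6y-3))$. Only the last property needs proof.
Suppose that $z(\theta)$ is continuous and $|H(\theta,z(\theta))|<1$ for all
$\theta$. Then $z(0)<-2$ and $z(1/2)>2$. So there are
$0<\theta_1<\theta_2<1/2$ with $z(\theta_1)=-1$ and $z(\theta_2)=1$. But
$H(\theta_1,-1)-H(\theta_2,1)>4$, a contradiction.
\end{proof}

Given a closed set $X\subset\R$ and a map $\kappa\colon X\to\R$, we define $f$ on
$\SI$ times the convex hull of $X$ as follows. For $x\in X$ we set
$f(\theta,x)=\kappa(x)$, and on each gap $(a,b)$ of $X$ we set
\begin{equation}\label{interp}
 f(\theta,x)=\kappa(a)+(\kappa(b)-\kappa(a))\,
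 \sigma\Bigl(\theta,\frac{x-a}{b-a}\Bigr).
\end{equation}
All compact intervals are affinely equivalent, so we may choose $\I$ in each
case.

\begin{proof}[Proof of Theorem~\ref{ThB}]
(b) \emph{The case $P=\emptyset$.} Let $\I=[-2,2]$ and let $f$ be any continuous
function within $1/2$ of $\cos(2\pi\theta+6\pi x)$. For the graph $\Gamma$ of a
continuous $\psi$, let $c(\Gamma)$ be the largest number of arcs with disjoint
interiors such that $\psi\le-1/2$ at one end and $\psi\ge1/2$ at the other. It is
finite by uniform continuity. The phase $2\pi\theta+6\pi\psi(\theta)$ increases
by $2\pi$ around the circle, and it changes by at least $4\pi$ along each of
these arcs. Hence $c(T(\Gamma))\ge\max\{1,3c(\Gamma)\}>c(\Gamma)$, and no curve
is periodic.

\emph{The case $P\ne\emptyset$.} Take $X=\{0,\dots,n\}$, $\I=[0,n]$ and a map
$\kappa\colon X\to\{1,\dots,n-1\}$ whose set of cycle lengths is $P$. Define $f$
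by \eqref{interp}. It equals $\kappa(j)$ on the band
$U_j=\{(\theta,x)\in\Omega:|x-j|\le\delta\}$. Let $T$ be defined by any $C^1$
function $\tilde f$ with
\begin{equation}\label{close}
 \sup|\tilde f-f|<\delta,\qquad\sup|\partial_x\tilde f-\partial_xf|<1/2.
\end{equation}
Then $T$ maps $U_j$ into $U_{\kappa(j)}$ and contracts its fibres. By the
Contraction Principle, each cycle of $\kappa$ gives a periodic orbit of curves,
of the same period, that attracts the corresponding bands.

Any curve either meets a band or lies over a gap. In the second case its image
meets a band, by Lemma~\ref{S}. So a periodic curve has a point whose orbit stays
in the bands from some time on. This orbit is bounded, so it reaches the bands of
a cycle. By ($*$) there are no other periodic curves, and $\Per(T)=P$. The last
assertion of (b) follows from the $C^1$-density of the polynomials.

(c) Repeat the last argument with $X=\Z$ and a map $\kappa\colon\Z\to\Z$ whose
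set of cycle lengths is $P$. By Whitney's approximation theorem \cite{W}, applied
on $\R^2\setminus\{0\}\cong\SI\times\R$, there is a real-analytic $\tilde f$
satisfying \eqref{close}.

(a) By (b) we may assume that $P$ is infinite. Fix $m\in P$. For $i\in\Z$ let
$h_i=10(i\bmod m)$, with $0\le i\bmod m<m$, and let $\I=[-2,h_{m-1}+2]$. For
$p\in P$ set
\[
 t_p=\tfrac32+\tfrac1{4p},\qquad c_p=h_{p-1}+t_p.
\]
Let $\phi\colon[-1,1]\to[-2,2]$ be smooth and non-decreasing, with $\phi(t)=2t$
for $|t|\le7/8$ and $\phi=\pm2$ near $\pm1$. Let $E$ be the closed set of all the
points $h_i\pm1$, $h_i\pm2$, $h_i+\frac32$ and $c_p$, and let
$X=E\cup\bigcup_i[h_i-1,h_i+1]$. Define
\begin{gather*}
 \kappa(h_i+t)=h_{i+1}+\phi(t)\quad\text{for }|t|\le1,\\
 \kappa(h_i\pm2)=\kappa(h_i+\tfrac32)=0,\qquad\kappa(c_p)=2^{1-p}t_p,
\end{gather*}
and define $f$ by \eqref{interp}. Under $\kappa$ the point $h_0=0$ has period
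$m$, the point $c_p$ has period $p$, and every point of $E$ eventually falls into
one of these cycles. The cycles give periodic circles of $T$ whose set of periods
is $P$.

We check that $f$ is $C^\infty$. It is locally constant near $\SI\times E$,
except possibly to the right of the points $h_i+\frac32$, where the $c_p$
accumulate. A gap $(c_{p'},c_p)$ there has $p'>p$ and length at least
$1/(8p^2)$. On it, $f$ and its derivatives of order $k$ are
$O_k(p^{2k}2^{-p})$. So they all tend uniformly to $0$ as
$x\to h_i+\frac32$, and $f$ is $C^\infty$.

Suppose that $\Gamma$ is another periodic curve. By ($*$), no iterate of $\Gamma$
meets $\SI\times(E\cup\kappa(E))$. So each iterate lies over a gap or over some
$(h_i-1,h_i+1)$. A gap is impossible, since by Lemma~\ref{S} the next iterate
would meet $\SI\times\kappa(E)$. Thus all the iterates lie over the intervals
$(h_i-1,h_i+1)$. Since $|\phi(t)|\ge\frac74|t|$, this forces
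$\Gamma=\SI\times\{h_i\}$ for some $i$, a contradiction. Hence $\Per(T)=P$.
\end{proof}

\end{document}
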